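\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\rev}{{\operatorname{rev}}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Homneg}{\operatorname{Hom}_{\leq 0}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\thick}{\operatorname{th}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\cox}{\operatorname{cox}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\dm}{\D_{\leq m}}
\newcommand{\dzero}{\D^{\geq 0}}
\newcommand{\doneplus}{\D^{(\geq 1)+}}

\begin{document}

\title[Silting objects and dual exceptional sequences]{From silting objects
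to $\Homneg$-configurations via dual exceptional sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite dimensional hereditary algebra. Buan, Reiten and Thomas
showed that a certain product of mutations of exceptional sequences matches the
silting objects of $D^b(H)$ with the $\Homneg$-configurations, and the
$m$-cluster tilting objects with the $m$-$\Homneg$-configurations. We give a
short proof of their theorem. Both directions come from one induction on one
triangle. Apart from the basic structure of $D^b(H)$, the proof quotes only
the Happel--Ringel lemma on maps between indecomposable modules.
\end{abstract}

\maketitle

\section*{Introduction}

A finite crystallographic reflection group and an integer $m\geq 1$ give rise
to two sets counted by the Fuss--Catalan number: the $m$-clusters of \cite{fr}
and the $m$-noncrossing partitions of \cite{arm}. Buan, Reiten and Thomas
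\cite{brt} explained this coincidence by a theorem on the bounded derived
category $\D$ of an arbitrary finite dimensional hereditary algebra. Their
theorem concerns a product of mutations $\mu_\rev$ which reverses an
exceptional sequence. It has three parts: $\mu_\rev$ is a bijection from
silting sequences to $\Homneg$-configuration sequences, it descends to the
underlying objects, and it matches $m$-cluster tilting objects with
$m$-$\Homneg$-configurations.

In \cite{brt} each part has its own method. The first is proved by following
the degree of each individual mutation, once in each direction, and by
identifying $\mu_\rev^2$ with the inverse Serre functor. The second uses
stabilizers in the braid group, and the third uses torsion classes in $\D$.
Another route has since become available. Iyama and Jin \cite[Theorem
A.1]{ij} extended the first part to more general triangulated categories, and
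deduced that $\Homneg$-configurations are the same as simple-minded
collections. A bijection on objects is then provided by the theorem of Koenig
and Yang \cite{ky}, and degree bounds by its refinement in terms of
$t$-structures in \cite{ij}. In \cite{ky} the silting object is constructed by
homotopy colimits, while the later proofs in \cite{sy,fu} use Koszul duality
for $A_\infty$- or dg algebras.

Our aim is to prove all three parts, for the same map $\mu_\rev$, without any
of these tools. The sequence $X=\mu_\rev(Y)$ behaves like a dual basis to $Y$:
the morphisms from an object to shifts of $Y$ show how to build it from $X$,
and the morphisms into it from shifts of $X$ show how to build it from $Y$.
Remove the first term $Y_1$ of $Y$ and its partner $X_1$, leaving $Y'$ and
$X'$, and let $C$ be the cone of $X_1\to Y_1$. The silting condition on $Y_1$
then says that $C$ is built from non-positive shifts of $X'$. The configuration
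condition on $X_1$ says that $C$ is built from non-positive shifts of $Y'$. By
induction these two classes of objects coincide. This gives the first part.
The second is the uniqueness of a dual basis, and the third is read off from
the same equality of classes.

Dual exceptional sequences are classical \cite{bond}, and no novelty is claimed
for the preparatory lemmas, whose proofs are included so that the whole
argument can be seen. Our definition of a dual pair follows Bezrukavnikov
\cite[Section 2.2]{bez}. The second half of Corollary \ref{test} is his
description of the $t$-structure of an exceptional set; see also \cite{bb},
and see \cite{ah} and \cite[Appendix A]{cc} for related constructions of
co-$t$-structures and silting objects. That a silting object and its
simple-minded collection determine each other by orthogonality is familiar
from \cite{ky,fu}. Our contribution is the two-sided induction in Proposition
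\ref{key} and the derivation of the whole theorem from it. The equality carried
through this induction is a relative of the invariance of torsion classes in
\cite[Section 9]{brt}, which is obtained there after the main theorem.

Section 1 collects what we need about exceptional sequences, and Section 2
states the theorem. Dual pairs are treated in Section 3. The theorem is proved
in Sections 4 and 5. Section 6, which is not needed for the proof, recovers
the combinatorial application.

\section{Preliminaries on exceptional sequences and mutation}

In this section we fix notation and prove two standard lemmas.

\subsection{Notation}

Let $H$ be a finite dimensional hereditary algebra over an arbitrary field $k$,
with $n$ simple modules, and let $\D=D^b(\module H)$. Objects are taken up to
isomorphism and subcategories are full. We put $\Ext^t(M,N)=\Hom(M,N[t])$, and
write $\Ext^\bullet$, $\Ext^{>0}$ and so on for the direct sums over the
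indicated $t$. The thick subcategory generated by $M$ is denoted $\thick(M)$.

We use the following basic facts \cite{hap}. The category $\D$ is
Krull--Schmidt, and each indecomposable object is $A[d]$ for an indecomposable
module $A$ and an integer $d$, its \emph{degree}. For modules $A,B$ we have
\begin{equation}\label{degree}
\Ext^t(A[d],B[e])=\Ext_H^{t+e-d}(A,B),
\end{equation}
which vanishes unless $t+e-d\in\{0,1\}$. In particular $\Ext^\bullet(M,N)$ is
always finite dimensional. The injective cogenerator $DH=\Hom_k(H,k)$ satisfies
$\thick(DH)=\D$, and $\D^\op\simeq D^b(\module H^\op)$. The one further result
which we quote is the following.

\begin{lemma}[{\cite[Lemma 4.1]{hr}}]\label{hr}
If $A$ and $B$ are indecomposable modules with $\Ext^1(B,A)=0$, then any
nonzero map $A\to B$ is injective or surjective.
\end{lemma}

An indecomposable object $E$ is \emph{exceptional} if $\Ext^t(E,E)=0$ for
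$t\neq0$. By Lemma \ref{hr}, $\End(E)$ is then a division ring. A sequence
$E=(E_1,\dots,E_r)$ of such objects is \emph{exceptional} if
$\Ext^\bullet(E_j,E_i)=0$ for $j>i$, and it is \emph{complete} if also $r=n$.
We use the same letter for a sequence and for the direct sum of its terms.

\subsection{Mutation}

Let $E$ be an exceptional object and $M$ any object. Choose an $\End(E)$-basis
of $\Hom(M,E[t])$ for each $t$. These maps are the components of a map $M\to Z$,
with $Z$ a finite direct sum of shifts of $E$, such that
$\Ext^\bullet(Z,E)\to\Ext^\bullet(M,E)$ is bijective. It is the minimal left
$\thick(E)$-approximation of $M$. Define $R_EM$ by the triangle
$$R_EM\to M\to Z\to R_EM[1],$$
so that $\Ext^\bullet(R_EM,E)=0$.

\begin{lemma}\label{tower}
Let $E=(E_1,\dots,E_r)$ be an exceptional sequence, $M$ an object, and
$M'=R_{E_r}\cdots R_{E_1}M$. Then $\Ext^\bullet(M',E)=0$, and there is a triangle
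$$M'\to M\to C\to M'[1]$$
in which $C$ is an iterated extension of objects $Z_1,\dots,Z_r$, each used
once, with $Z_i$ a finite direct sum of shifts of $E_i$. If $M\in\thick(E)$,
then $M\simeq C$.
\end{lemma}

\begin{proof}
Put $M_0=M$ and $M_i=R_{E_i}M_{i-1}$, and let $Z_i$ be the cone of
$M_i\to M_{i-1}$. Then $\Ext^\bullet(M_i,E_j)=0$ for $j=i$ by construction, and
for $j<i$ by induction, since $\Ext^\bullet(Z_i,E_j)=0$. The octahedral axiom
gives the description of the cone $C$ of $M_r\to M_0$. If $M$ lies in
$\thick(E)$ then so does $M'$, whence $\Hom(M',M')=0$.
\end{proof}

The next lemma is due to Crawley-Boevey \cite{cb} and Ringel \cite{r}.

\begin{lemma}\label{complete}
Let $E=(E_1,\dots,E_r)$ be an exceptional sequence. Then $r\leq n$. If $r=n$,
then $\thick(E)=\D$. If $r<n$, then there is a module $N$ such that
$(E_1,\dots,E_r,N)$ is exceptional.
\end{lemma}

\begin{proof}
The matrix of the Euler form $\sum_t(-1)^t\dim_k\Ext^t(E_i,E_j)$ is triangular
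with nonzero diagonal. So the classes of the $E_i$ are linearly independent in
$K_0(\D)\simeq\mathbb Z^n$, and $r\leq n$. If $\thick(E)=\D$, they span by Lemma
\ref{tower}, and $r=n$. It therefore suffices to find $N$ whenever
$\thick(E)\neq\D$.

In that case $DH\notin\thick(E)$, so Lemma \ref{tower} with $M=DH$ gives
$M'\neq0$. Let $N[d]$ be an indecomposable summand of $M'$, with $N$ a module.
Then $\Ext^\bullet(N,E)=0$, so $\Ext^\bullet(N,M')\simeq\Ext^\bullet(N,DH)$ is
concentrated in one degree. The same holds for its summand
$\Ext^\bullet(N,N[d])$, so $N$ is exceptional.
\end{proof}

The mutation $\mu_i$ replaces the terms $(E_i,E_{i+1})$ of a sequence by
$(E_{i+1},R_{E_{i+1}}E_i)$. For sequences of length $r$ put, as in
\cite[Section 4]{brt},
$$\mu_\rev=\mu_1(\mu_2\mu_1)\cdots(\mu_{r-1}\cdots\mu_1).$$
On an exceptional sequence $(Y_1,\dots,Y_r)$, the rightmost bracket carries
$Y_1$ past $Y_2,\dots,Y_r$, the next carries $Y_2$ past $Y_3,\dots,Y_r$, and so
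on. Thus
\begin{equation}\label{rev}
\mu_\rev(Y_1,\dots,Y_r)=(X_r,\dots,X_1),\qquad
X_i=R_{Y_r}\cdots R_{Y_{i+1}}Y_i.
\end{equation}

\section{Silting objects, configurations and the main theorem}

In this section we give the definitions of \cite{brt}, translate them into
conditions on exceptional sequences, and state the theorem.

\subsection{The two kinds of objects}

A basic object $Y$ is \emph{partial silting} if $\Ext^{>0}(Y,Y)=0$. It is
\emph{silting} if moreover it is not a proper summand of a partial silting
object. A basic object $X$ is a \emph{$\Homneg$-configuration} if
\begin{itemize}
\item[(H1)] it has $n$ indecomposable summands $X_1,\dots,X_n$, all exceptional;
\item[(H2)] $\Hom(X_i,X_j)=0$ whenever $i\neq j$;
\item[(H3)] $\Ext^{<0}(X,X)=0$;
\item[(H4)] the quiver with an arrow $i\to j$ whenever $\Ext^1(X_i,X_j)\neq0$
has no oriented cycle.
\end{itemize}
For an exceptional sequence $E$, consider the conditions
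\begin{itemize}
\item[(S)] $\Ext^{>0}(E_i,E_j)=0$ for all $i\neq j$;
\item[(C)] $\Ext^{\leq0}(E_i,E_j)=0$ for all $i\neq j$.
\end{itemize}
The following translation and its proof are known; see \cite{ast,three,brt}.

\begin{lemma}\label{order}
The silting objects are the sums of the complete exceptional sequences
satisfying \textup{(S)}. The $\Homneg$-configurations are the sums of the
complete exceptional sequences satisfying \textup{(C)}.
\end{lemma}

\begin{proof}
Let $Y$ be partial silting. Its indecomposable summands are exceptional. Among
those of one degree there is no cycle of nonzero non-isomorphisms. Indeed, by
Lemma \ref{hr} and a dimension count, such a cycle would contain a proper
surjection followed by a proper injection, and their composite would contradict
Lemma \ref{hr}. So we can list the summands by increasing degree, with all maps
within one degree going forwards. By \eqref{degree} this is an exceptional
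sequence. If its length is $n$, then $Y$ is maximal by Lemma \ref{complete}.
Otherwise take $N$ as in that lemma; then $Y\oplus N[s]$ is partial silting for
large $s$. This proves the first claim.

Given a $\Homneg$-configuration, list its summands by decreasing degree, using
(H4) to make all extensions within one degree go forwards. By \eqref{degree},
(H2) and (H3), this is an exceptional sequence satisfying (C). Conversely, any
complete exceptional sequence satisfies (H1) and (H4), and (C) gives (H2) and
(H3).
\end{proof}

\subsection{Main result}

Let $\dm$ and $\dzero$ consist of the objects whose indecomposable summands all
have degree at most $m$, respectively at least $0$. Let $\doneplus$ consist of
the objects whose indecomposable summands are injective modules or have degree
at least $1$. As in \cite{brt}, an \emph{$m$-cluster tilting object} is a
silting object in $\doneplus\cap\dm$. (These represent the $m$-cluster tilting
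objects of the orbit category $\D/\tau^{-1}[m]$, see \cite{three}.) An
\emph{$m$-$\Homneg$-configuration} is a $\Homneg$-configuration in
$\dzero\cap\dm$.

\begin{theorem}[{\cite[Theorem 2.4]{brt}}]\label{main}
The operation $\mu_\rev$ induces bijections
\begin{itemize}
\item[(a)] from exceptional sequences whose sum is silting to exceptional
sequences whose sum is a $\Homneg$-configuration;
\item[(b)] from silting objects to $\Homneg$-configurations;
\item[(c)] from $m$-cluster tilting objects to $m$-$\Homneg$-configurations,
for each $m\geq1$.
\end{itemize}
\end{theorem}

\section{Dual exceptional sequences}

In this section we show that $\mu_\rev(Y)$ acts as a dual basis to $Y$.

Let $X=(X_r,\dots,X_1)$ and $Y=(Y_1,\dots,Y_r)$ be exceptional sequences. Put
$\T_i=\thick(Y_i\oplus\dots\oplus Y_r)$ and $\T_{r+1}=0$. We call $(X,Y)$ a
\emph{dual pair} if for each $i$ there is a triangle
\begin{equation}\label{triangle}
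X_i\xrightarrow{f_i}Y_i\to C_i\to X_i[1]\qquad\text{with }C_i\in\T_{i+1}.
\end{equation}
By descending induction we then also have
$\T_i=\thick(X_i\oplus\dots\oplus X_r)$. Hence passing to $\D^\op$ preserves the
notion of a dual pair and interchanges the roles of $X$ and $Y$. As both
sequences are exceptional, it also follows that
\begin{equation}\label{perp}
\Ext^\bullet(X_i,\T_{i+1})=0=\Ext^\bullet(\T_{i+1},Y_i).
\end{equation}
By \eqref{triangle} and \eqref{perp}, composition with $f_i$ gives isomorphisms
\begin{equation}\label{ends}
\Ext^\bullet(X_i,X_i)\simeq\Ext^\bullet(X_i,Y_i)\simeq\Ext^\bullet(Y_i,Y_i).
\end{equation}
Together, \eqref{perp} and \eqref{ends} show that
\begin{equation}\label{delta}
\Ext^t(X_i,Y_j)\neq0\iff i=j\text{ and }t=0.
\end{equation}

\begin{lemma}\label{exist}
For any exceptional sequence $Y$, the pair $(\mu_\rev(Y),Y)$ is dual. Any
exceptional sequence $X$ belongs to a dual pair $(X,Y)$.
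\end{lemma}

\begin{proof}
Define $X_i$ by \eqref{rev}. Lemma \ref{tower} gives \eqref{triangle} and the
first half of \eqref{perp}, and the second half holds because $Y$ is
exceptional. Hence \eqref{ends} holds. In degree $0$ it matches
$a\in\End(X_i)$ with $b\in\End(Y_i)$ when $f_ia=bf_i$, so it is a ring
isomorphism. Thus $X_i$ is exceptional. For $j>i$ we have $X_j\in\T_{i+1}$, so
$\Ext^\bullet(X_i,X_j)=0$, and $(X_r,\dots,X_1)$ is exceptional. The second
claim is the first one applied in $\D^\op$.
\end{proof}

\begin{lemma}\label{expand}
Let $(X,Y)$ be a dual pair and let $M\in\thick(X)=\thick(Y)$.
\begin{itemize}
\item[(a)] $M$ is an iterated extension of objects $X_i[t]$ such that
$\Hom(M,Y_i[t])\neq0$.
\item[(b)] $M$ is an iterated extension of objects $Y_i[t]$ such that
$\Hom(X_i[t],M)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{tower} for the sequence $X$, the object $M$ is an iterated
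extension of objects $Z_i$, one for each $i$, with $Z_i$ a sum of shifts of
$X_i$. By \eqref{delta}, the functor $\Ext^\bullet(-,Y_i)$ kills $Z_j$ for
$j\neq i$. So $\Hom(M,Y_i[t])\simeq\Hom(Z_i,Y_i[t])$, and this is nonzero if
$X_i[t]$ is a summand of $Z_i$. This proves (a). For (b), use the sequence $Y$
and the functor $\Ext^\bullet(X_i,-)$ in the same way.
\end{proof}

\begin{corollary}\label{unique}
The operation $\mu_\rev$ is a bijection on the set of complete exceptional
sequences. Two such sequences have the same sum if and only if their images do.
\end{corollary}

\begin{proof}
Let $(X,Y)$ be a dual pair of length $n$, so that $\thick(Y)=\D$ by Lemma
\ref{complete}. Suppose that $M$ is indecomposable and $\Hom(M,Y_j[t])=0$ for all
$(j,t)\neq(i,0)$. By Lemma \ref{expand}(a), $M$ is an iterated extension of
copies of $X_i$. These extensions split, so $M\simeq X_i$. In view of
\eqref{delta}, this property characterizes $X_i$. Likewise, $Y_i$ is the only
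indecomposable $M$ with $\Hom(X_j[t],M)=0$ for all $(j,t)\neq(i,0)$.

So each member of the pair determines the other, and Lemma \ref{exist} gives
the first claim. The second follows because neither characterization refers to
the order of the terms.
\end{proof}

For an exceptional sequence $E$, let $\gen E$ be the smallest extension-closed
subcategory containing $0$ and all $E_i[t]$ with $t\leq0$. It is closed under
$[-1]$.

\begin{corollary}\label{test}
Let $(X,Y)$ be a dual pair and let $M\in\thick(Y)$. Then
\begin{align*}
M\in\gen X&\iff\Ext^{>0}(M,Y)=0,\\
M\in\gen Y&\iff\Ext^{<0}(X,M)=0.
\end{align*}
\end{corollary}

\begin{proof}
From left to right use \eqref{delta}, and from right to left use Lemma
\ref{expand}.
\end{proof}

\section{From silting objects to $\Homneg$-configurations and back}

In this section we prove parts (a) and (b) of Theorem \ref{main}. The example to
keep in mind has the indecomposable injective modules as $Y$ and the simple
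modules as $X$. There $\gen X$ and $\gen Y$ are both $\D_{\leq0}$.

\begin{proposition}\label{key}
Let $(X,Y)$ be a dual pair. Then $Y$ satisfies \textup{(S)} if and only if $X$
satisfies \textup{(C)}, and in this case $\gen X=\gen Y$.
\end{proposition}

\begin{proof}
We use induction on the length, the case of length $0$ being trivial. Deleting
$X_1$ and $Y_1$ leaves a dual pair $(X',Y')$, and we have a triangle
$$X_1\to Y_1\to C_1\to X_1[1]\qquad\text{with }C_1\in\thick(Y').$$
Since $\Ext^\bullet(X_1,Y')=0=\Ext^\bullet(X',Y_1)$, it gives
$$\Ext^t(Y_1,Y')\simeq\Ext^t(C_1,Y'),\qquad
\Ext^t(X',X_1)\simeq\Ext^{t-1}(X',C_1).$$
The groups $\Ext^\bullet(Y',Y_1)$ and $\Ext^\bullet(X_1,X')$ vanish because the
sequences are exceptional. So Corollary \ref{test}, applied to $(X',Y')$ and
$C_1$, yields
\begin{align*}
Y\text{ satisfies (S)}&\iff Y'\text{ satisfies (S) and }C_1\in\gen{X'},\\
X\text{ satisfies (C)}&\iff X'\text{ satisfies (C) and }C_1\in\gen{Y'}.
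\end{align*}
By induction the right hand sides are equivalent, and they imply
$\gen{X'}=\gen{Y'}$. When they hold, $Y_1$ lies in $\gen X$, being an extension
of $X_1$ and $C_1$, and $X_1$ lies in $\gen Y$, being an extension of $C_1[-1]$
and $Y_1$. Hence $\gen X=\gen Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and (b)]
By Lemma \ref{exist} and Proposition \ref{key}, the bijection $\mu_\rev$ of
Corollary \ref{unique} takes the complete exceptional sequences satisfying (S)
onto those satisfying (C). By the same corollary it induces a bijection between
their sums. By Lemma \ref{order}, these are statements (a) and (b).
\end{proof}

\section{Restricting to $m$-cluster tilting objects}

In this section we deduce part (c) from the equality $\gen X=\gen Y$. We first
express the two lower bounds in terms of $DH$.

\begin{lemma}\label{bounds}
An object $M$ lies in $\dzero$ if and only if $\Ext^{<0}(M,DH)=0$. It lies in
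$\doneplus$ if and only if $\Ext^{>0}(DH,M)=0$.
\end{lemma}

\begin{proof}
We may take $M=A[d]$ with $A$ an indecomposable module. The group
$\Ext^t(M,DH)$ is nonzero exactly for $t=d$, which gives the first claim.

Next, $\Ext^1(DH,A)=0$ if and only if $A$ is injective, since this vanishing
splits an injective resolution $0\to A\to I^0\to I^1\to0$. Now
$\Ext^{>0}(DH,M)=\Ext_H^{>d}(DH,A)$. This is zero for $d\geq1$. For $d=0$ it is
zero exactly when $A$ is injective. For $d<0$ it is never zero, as
$\Hom(DH,A)\neq0$ when $A$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $Y$ be an exceptional sequence whose sum is silting, and let
$X=\mu_\rev(Y)$. Then $\thick(Y)=\D$ and $\gen X=\gen Y$. Since $\dm$ is closed
under extensions and $[-1]$, we have
$$Y\in\dm\iff\gen Y\subseteq\dm\iff\gen X\subseteq\dm\iff X\in\dm.$$
By Lemma \ref{bounds}, and Corollary \ref{test} with $M=DH$, we have
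$$Y\in\doneplus\iff DH\in\gen X\iff DH\in\gen Y\iff X\in\dzero.$$
So the bijection in (b) restricts as claimed.
\end{proof}

\section{The application to $m$-noncrossing partitions}

The proof of Theorem \ref{main} is now complete. In this section we pass from
configurations to noncrossing partitions. The construction is that of
\cite[Section 7]{brt}, and as there it relies on the known case of ordinary
noncrossing partitions.

For an exceptional module $E$, let $t_E$ be the reflection of $K_0(\D)$ along
$[E]$ for the symmetrized Euler form. The simple modules can be ordered into an
exceptional sequence $(S_1,\dots,S_n)$. Let $W$ be the Weyl group generated by
the $t_{S_i}$, and put $c=t_{S_1}\cdots t_{S_n}$. Let $\ell$ be the length
function on $W$ with respect to all conjugates of the $t_{S_i}$, and write
$u\leq w$ if $\ell(u)+\ell(u^{-1}w)=\ell(w)$. An \emph{$m$-noncrossing
partition} \cite{arm} is a chain $w_1\leq\dots\leq w_m\leq c$. Equivalently, it
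is a factorization of $c$ into $m+1$ factors whose lengths add up to $\ell(c)$.

For an exceptional sequence of modules $E=(E_1,\dots,E_r)$, let $\C(E)$ be the
smallest subcategory of $\module H$ containing $0$ and the $E_i$ which is closed
under kernels, cokernels and extensions. We call such subcategories
\emph{exceptional}, and we quote two results about them.
\begin{itemize}
\item[(i)] The category $\C(E)$ is equivalent to the module category of a finite
dimensional hereditary algebra with $r$ simples. If a concatenation $(E,F)$ is
a complete exceptional sequence, then $\C(F)$ is the category ${}^\perp\C(E)$ of
modules $M$ with $\Ext^\bullet(M,\C(E))=0$. See \cite{cb,r}.
\item[(ii)] The map $\cox\colon\C(E)\mapsto t_{E_1}\cdots t_{E_r}$ is a poset
isomorphism from the exceptional subcategories, ordered by inclusion, to
$\{w\in W\mid w\leq c\}$. See \cite{it,is}, and \cite[Theorem 1.2]{hk} for this
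generality.
\end{itemize}

\begin{proposition}\label{nc}
For an $m$-$\Homneg$-configuration $X=\bigoplus_{d=0}^mF_d[d]$, with the $F_d$
modules, put $\A_d=\C(F_m,\dots,F_d)$. Then
$$X\mapsto(\cox\A_m\leq\dots\leq\cox\A_1)$$
is a bijection from $m$-$\Homneg$-configurations to $m$-noncrossing partitions.
\end{proposition}

\begin{proof}
As in Lemma \ref{order}, the summands of $F_m,\dots,F_0$, suitably ordered within
each $F_d$, form a complete exceptional sequence. So $X$ gives a chain of
exceptional subcategories
$$0=\A_{m+1}\subseteq\A_m\subseteq\dots\subseteq\A_0=\module H.$$
By (ii) it suffices to show that every such chain comes from exactly one $X$.
Given a chain, put $\B_d=\A_d\cap{}^\perp\A_{d+1}$.

If the chain comes from $X$, then (i), applied in $\A_d$, gives $\B_d=\C(F_d)$.
The summands of $F_d$ are pairwise $\Hom$-orthogonal and their endomorphism
rings are division rings, so they are the simple objects of $\C(F_d)$
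\cite[1.2]{species}. Thus the chain determines $X$.

Now take any chain. Lemma \ref{complete} extends an exceptional sequence
generating $\A_{d+1}$ to a complete one in $\A_d$. By (i), $\B_d$ is therefore
exceptional, it generates $\A_d$ together with $\A_{d+1}$, and the $\B_d$ have
$n$ simple objects in total. Order the simple objects of $\B_d$ into an
exceptional sequence $F_d$. Then $(F_m[m],\dots,F_0[0])$ is a complete
exceptional sequence. For distinct terms $A[d]$ and $B[e]$, the group
$\Ext^{\leq0}(A[d],B[e])$ vanishes by \eqref{degree} if $e<d$, by Schur's lemma
if $e=d$, and because $B\in\A_{d+1}$ if $e>d$. So the sum is an
$m$-$\Homneg$-configuration, and it gives the chain we started with.
\end{proof}

Combining this with Theorem \ref{main}(c), we obtain a bijection from
$m$-cluster tilting objects to $m$-noncrossing partitions for every $H$. In
Dynkin type the former correspond to the $m$-clusters \cite{t,z}, which gives
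the bijection of \cite{brt} between $m$-clusters and $m$-noncrossing partitions.

\end{document}
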